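\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mainremark}{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\HS}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}_2(\ZZ)}
\newcommand{\PSL}{\mathrm{PSL}_2(\ZZ)}
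\newcommand{\rmD}{\mathrm D}
\newcommand{\rmM}{\mathrm M}
\newcommand{\sfd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Aut}{\mathrm{Aut}(\CC/\Qb)}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\psm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}

\title{Rationality of coefficients of vector-valued modular forms\\[.3em]
\large Finite rank or linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:} We determine all vector-valued modular forms of integral weight whose Fourier coefficients, or whose Taylor coefficients in a given M\"obius coordinate, span a finite-dimensional $\QQ$~vector space. The arithmetic type is arbitrary. In every other case the dimension spanned by the first $N$ coefficients grows linearly in $N$. This makes a rationality theorem of Mertens and Raum sharp for Fourier coefficients and corrects it for Taylor coefficients. We also show that the non-zero Taylor coefficients of a non-polynomial modular form have bounded gaps at every point.

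\smallskip\noindent
\textsf{vector-valued modular forms $\cdot$ mixed mock modular forms $\cdot$ higher order modular forms $\cdot$ Taylor coefficients $\cdot$ linear independence}

\noindent
\textsf{MSC Primary: 11F30 $\cdot$ MSC Secondary: 11F11, 11F37, 11J72, 12H05}\par}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Several relaxed notions of modularity fit into the theory of vector-valued modular forms. Mertens and Raum~\cite{MR} showed this for higher order modular forms, for iterated Eichler--Shimura integrals, and for mixed mock modular forms whose mock part has non-positive integral weight. Recall that an arithmetic type is a finite-dimensional complex representation of a finite index subgroup $\Gamma\subseteq\SL$. It is virtually real-arithmetic (vra) if, on some finite index subgroup, all its composition factors are symmetric powers of the standard representation. By Theorem~II of~\cite{MR}, the functions just listed are components of modular forms of vra type.

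Theorem~I of~\cite{MR} asserts that the Fourier coefficients of these functions at any cusp, and their Taylor coefficients at any point, span a finite-dimensional $\QQ$~vector space. Theorem~2.5 there asserts the same for all arithmetic types. In this paper we find the exact range of validity of such a statement, and the order of growth of the dimension outside of that range. We use the following notation.
\begin{enumerate}
\item A \emph{component} $f$ of weight $k\in\ZZ$ is a coordinate of a weakly holomorphic modular form of weight $k$ and of any arithmetic type. A basis of the span of the $f|_k\gamma$, $\gamma\in\Gamma$, is again a modular form, whose type we call $\rho_f$.

\item The Fourier expansion of $f$ has the shape $\sum c(f;n,i)\,q^n(\log q)^i$. We let $r(f;N)$ be the dimension over $\Qb$ of the span of the $c(f;n,i)$ with $\Re n\le N$.

\item A \emph{chart} at $\tau_0\in\HS$ is a complex matrix $g=\psm{a&b\\c&d}$ of determinant $1/2\pi i$ with $b/d=\tau_0$. We let $r_g(f;N)$ be the dimension over $\Qb$ of the span of the Taylor coefficients of index at most $N$ of $(f|_kg)(t)=(ct+d)^{-k}f(gt)$. We call $g$ \emph{algebraic} if the three numbers
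\[
 d^{-2}E_2(\tau_0)-12c/d,\qquad d^{-4}E_4(\tau_0),\qquad d^{-6}E_6(\tau_0)
\]
are algebraic.

\item An irreducible type is \emph{algebraic} if the associated regular connection on the modular curve can be defined over $\Qb$. Section~\ref{ssec:connections} gives the details.
\end{enumerate}
Replacing $\Qb$ by $\QQ$ changes $r$ and $r_g$ by a bounded factor only; see Section~\ref{ssec:systems}.

\begin{maintheorem}\label{thm:main}
Let $f$ be a component that is not a polynomial, and let $g$ be a chart.
\begin{enumerate}
\item The function $r(f;N)$ is bounded if and only if all composition factors of $\rho_f$ are algebraic.
\item The function $r_g(f;N)$ is bounded if and only if all composition factors of $\rho_f$ are algebraic and $g$ is algebraic.
\item If $r(f;N)$ is unbounded, then $r(f;N)\asymp N$ as $N\to\infty$. The same holds for $r_g(f;N)$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{cor:main}
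Let $f$ be a component that is not a polynomial.
\begin{enumerate}
\item If $f$ is a component of a modular form of vra type, then its Fourier coefficients at any cusp span a finite-dimensional $\QQ$~vector space. So do its Taylor coefficients in any algebraic chart.
\item For all $\tau_0\in\HS$ and $\lambda\in\CC^\times$, the numbers $\lambda^nf^{(n)}(\tau_0)$, $0\le n\le N$, span a $\Qb$~vector space of dimension $\asymp N$.
\item In every chart, the indices of the non-zero Taylor coefficients of $f$ form an infinite set with bounded gaps.
\end{enumerate}
\end{maincorollary}

\begin{mainremark}\leavevmode
\begin{enumerate}
\item Part~(1) of Corollary~\ref{cor:main} contains the Fourier case of Theorem~I of~\cite{MR}. Part~(2) shows that the Taylor case, as stated there, fails for every non-polynomial function at every point. The Fourier case of Theorem~2.5 of~\cite{MR} fails for the forms in Example~\ref{ex:sharp} with transcendental parameter. The argument in~\cite{MR} passes from a recursion to the span of its solution, but solving a recursion involves products of its coefficients. We do not use that argument.

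\item The class of types in Theorem~\ref{thm:main} is strictly larger than the class of vra types, again by Example~\ref{ex:sharp}. On the other hand, only countably many irreducible types are algebraic.

\item For mock modular forms of non-positive weight, finiteness of $r(f;N)$ goes back to Guerzhoy, Kent, and Ono~\cite{GKO}. Algebraic de Rham structures on Eichler integrals and iterated integrals are studied in~\cite{BH,Hain}.

\item Algebraic charts at $\tau_0$ exist precisely when $j(\tau_0)$ is algebraic. At a CM point one may take $g\infty=\overline{\tau_0}$ and let $d$ be a Chowla--Selberg period. For classical modular forms this is the familiar normalization with algebraic Taylor coefficients~\cite{Zagier}. Their non-vanishing and their periodicity modulo primes were investigated in~\cite{OR,LS,GMR}.
\end{enumerate}
\end{mainremark}

Both alternatives in Theorem~\ref{thm:main} admit sharp quantitative versions. We write $\rmM_k^{[\sfd]}(\Gamma)$ for the space of modular forms of order $\sfd$ and weight $k$, as in~\cite{MR}. Let $\mu$ be the index of the image of $\Gamma$ in $\PSL$, and let $h$ be the width of the cusp $\infty$.

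\begin{maintheorem}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item The space $\rmM_k^{[\sfd]}(\Gamma)$ has a basis whose Fourier coefficients lie in a number field. Hence $r(f;N)\le\dim\rmM_k^{[\sfd]}(\Gamma)$ for all its elements, and this bound is attained.
\item If the Fourier exponents of a component $f$ are algebraic and $r(f;N)$ is unbounded, then
\[
 \int_0^N r(f;x)\,dx\;\ge\;\frac{3h}{\mu\,(\dim\rho_f)^2}\,N^2-O(N).
\]
The constant $3$ cannot be increased.
\end{enumerate}
\end{maintheorem}

We do not obtain an asymptotic formula for the rank in the unbounded case. Nor do we decide from its matrices whether a given type is algebraic. That is an instance of the transcendence problem for the Riemann--Hilbert correspondence~\cite{Simpson}.

Section~\ref{sec:types} establishes the criterion for finite rank. In Section~\ref{sec:growth} we prove linear growth at cusps and in algebraic charts, mainly by means of the Wronskian of many Galois conjugates of $f$. Non-algebraic charts are the hardest case and occupy Section~\ref{sec:charts}. There we combine the strong minimality of the $j$-function~\cite{FS} with a $p$-adic decomposition of Taylor series at an ordinary prime. Section~\ref{sec:proofs} deduces the results above.

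\section{Preliminaries}

\subsection{Components}

We set $q^n=e^{2\pi in\tau}$ for $n\in\CC$, $\log q=2\pi i\tau$, and $\theta=q\,d/dq$. The Serre derivative in weight $k$ is $\rmD=\theta-kE_2/12$. The character $\chi$ of $\eta^2$ has order $12$ and generates the group of characters of $\SL$. Growth conditions as $y=\operatorname{Im}\tau\to\infty$ are uniform in vertical strips.

Let $V_\Gamma(f)$ be the span of the $f|_k\gamma$, $\gamma\in\Gamma$. By induction of types, a holomorphic function $f$ is a component if and only if $V_{\SL}(f)$ has finite dimension and its elements are $O(e^{ay})$ for some $a$. In particular, the components of weight $k$ form a vector space. The type $\rho_f$ is dual to $V_\Gamma(f)$. If $f$ is a component of a form of type $\rho$, then $\rho_f$ is a subquotient of $\rho$. The Fourier expansion of $f$ at the cusp $\gamma\infty$ is that of $f|_k\gamma$.

\subsection{Charts}

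A chart $g$ gives rise to the power series
\[
 P=E_2|_2g-\frac{12c}{ct+d},\qquad Q=E_4|_4g,\qquad R=E_6|_6g
\]
in $t$. By definition, $g$ is algebraic if $P(0)$, $Q(0)$, and $R(0)$ are. The normalization of $\det g$ yields
\begin{equation}\label{eq:serre}
 (\rmD f)|_{k+2}\,g=\Big(\frac d{dt}-\frac{kP}{12}\Big)(f|_kg)
\end{equation}
and Ramanujan's equations
\begin{equation}\label{eq:ramanujan}
 P'=\frac{P^2-Q}{12},\qquad Q'=\frac{PQ-R}{3},\qquad R'=\frac{PR-Q^2}{2}.
\end{equation}
Thus in an algebraic chart the series $P$, $Q$, $R$, and $j\circ g$ have algebraic coefficients.

\begin{lemma}\label{la:charts}
There is an algebraic chart at $\tau_0$ if and only if $j(\tau_0)\in\Qb$. A chart with $c=0$ is never algebraic.
\end{lemma}
\begin{proof}
We can choose $d$ with $Q(0),R(0)\in\Qb$ exactly if $j(\tau_0)\in\Qb$, and we can then choose $c$ with $P(0)=0$.

Suppose that $c=0$, and put $\omega=2\pi d$. The lattice $\omega(\ZZ+\tau_0\ZZ)$ has invariants $g_2=Q(0)/12$ and $g_3=R(0)/216$. The quasi-period attached to $\omega$ is $\omega P(0)/12$. By Schneider's theorem~\cite{Schneider}, a non-zero period of a lattice with algebraic invariants and its quasi-period are linearly independent over $\Qb$.
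\end{proof}

\subsection{Modular systems}\label{ssec:systems}

A \emph{modular system} of weights $k_1,\dots,k_\ell\in\ZZ$ is a system of differential equations
\begin{equation}\label{eq:system}
 \Big(\theta-\frac{k_i}{12}E_2\Big)Y_i=\sum_{l=1}^{\ell}M_{il}\,Y_l,\qquad M_{il}\in\rmM_{k_i+2-k_l}(\SL).
\end{equation}
By the coefficients of $M$ we mean the coefficients of its entries as polynomials in $E_4$ and $E_6$. The next lemma is a weak form of the structure theory in~\cite{Mason,MM,KM}.

\begin{lemma}\label{la:system}
The components of weight $k$ are exactly the first entries of solutions of modular systems with $k_1=k$. If the weights are fixed and the coefficients of $M$ are bounded, then there is one constant $a$ such that all solutions are $O(e^{ay})$.
\end{lemma}
\begin{proof}
The solutions of~\eqref{eq:system} on $\HS$ form a space of dimension $\ell$, which is stable under $Y\mapsto(Y_i|_{k_i}\gamma)_i$ for $\gamma\in\SL$. Gronwall's inequality gives the growth bound. Hence $Y_1$ is a component.

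Conversely, extend $f\ne0$ to a basis $F$ of $V_{\SL}(f)$, of length $n$, type $\rho$, and growth $O(e^{ay})$. The forms of type $\rho$ with this growth constitute a graded $\CC[E_4,E_6]$-module that is stable under $\rmD$. Map such a form to the $n$ determinants obtained by substituting it for one column of $(F,\rmD F,\dots,\rmD^{n-1}F)$. This map is injective, since the Wronskian of $F$ is not zero. After multiplication by a fixed power of $\eta$, its image lies in $\CC[E_4,E_6]^n$. So the module is finitely generated. Choose homogeneous generators, the first of which is $F$, and let $Y_i$ be the first coordinate of the $i$-th one.
\end{proof}

We record two consequences. First, $f,\rmD f,\dots,\rmD^\ell f$ are combinations of $Y_1,\dots,Y_\ell$ with modular coefficients. Therefore
\begin{equation}\label{eq:mlde}
 \sum_{i=0}^m g_i\,\rmD^if=0,\qquad g_i\in\rmM_{l-2i}(\SL),\quad g_m\ne0,
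\end{equation}
for some $l$ and $m$.

Second, at the cusp the system reads $\theta Y=B(q)Y$ with $B$ holomorphic at $q=0$. Hence the Fourier exponents of $Y$ lie in finitely many sets $\alpha+\ZZ_{\ge0}$, and the powers of $\log q$ are bounded. This gives $r(f;N)=O(N)$. The term of exponent $n$ is determined rationally by the previous ones, unless $n$ is an eigenvalue of $B(0)$. So the Fourier coefficients lie in a finitely generated extension $K$ of $\QQ$. By~\eqref{eq:serre} and~\eqref{eq:ramanujan} the same is true of the Taylor coefficients in any chart. The field $K_0=K\cap\Qb$ is a number field, and $K$ is linearly disjoint from $\Qb$ over $K_0$. Thus dimensions over $\QQ$ and over $\Qb$ differ by a factor of at most $[K_0:\QQ]$.

\subsection{Laurent series}

We write $|\cdot|_s$ for the $s$-adic absolute value on $\CC((s))$. Non-zero elements with distinct absolute values are linearly independent over $\CC$.

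\begin{lemma}\label{la:laurent}
Let $K\subset\CC$ be a finitely generated extension of $\Qb$, and let $x\in K\setminus\Qb$. There is a $\Qb$-embedding of $K$ into the field of convergent Laurent series in $s$ that sends $x$ to $s^{-e}$ for some $e\ge1$.
\end{lemma}
\begin{proof}
Complete $x$ to a transcendence basis. Send $x$ to $1/s$ and the other basis elements to themselves. Extend to $K$ by Puiseux's theorem, and replace $s$ by a root of $s$.
\end{proof}

\section{Algebraic types}\label{sec:types}

\subsection{Connections attached to types}\label{ssec:connections}

Let $X_\Gamma$ be the compact modular curve, and let $U\subset X_\Gamma$ be the complement of $j^{-1}\{0,1728,\infty\}$. As a finite \'etale cover of the thrice punctured $j$-line, $U$ has a model over $\Qb$. We denote its coordinate ring by $\cA_0$, and set $\cA=\CC\otimes_{\Qb}\cA_0$ and $\partial_j=d/dj$. A connection is an $\cA[\partial_j]$-module that is finitely generated over $\cA$. It is then projective over $\cA$. We use the same terminology over $\cA_0$.

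Regular connections are equivalent to finite-dimensional representations of $\pi_1(U)$, and are closed under subquotients~\cite{Deligne}. If $\rho\otimes\chi^{-k}$ factors through the image of $\Gamma$ in $\PSL$, we let $\cV(\rho)$ be the corresponding regular connection. It consists of the holomorphic functions on the preimage of $U$ in $\HS$ that are equivariant for $\rho\otimes\chi^{-k}$ and grow polynomially in local parameters at the punctures.

\begin{definition}
An irreducible type $\rho$ is \emph{algebraic} if $\cV(\rho)\cong\CC\otimes_{\Qb}\mathcal N$ for a connection $\mathcal N$ over $\cA_0$.
\end{definition}

A different choice of $k$ twists $\cV(\rho)$ by a character of finite order. This does not affect the definition, because finite \'etale covers of $U$ are defined over $\Qb$.

\begin{lemma}\label{la:cyclic}
Let $f$ be a component of weight $k$, and let $\varphi=f/\eta^{2k}$. Then $\cV(\rho_f)\cong\cA[\partial_j]\,\varphi$.
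\end{lemma}
\begin{proof}
Extend $\varphi$ to a basis $\Phi$ of $\eta^{-2k}V_\Gamma(f)$. Then $\Phi\in\cV(\rho_f)$. Its values span the representation space, so it generates $\cV(\rho_f)$. An operator in $\cA[\partial_j]$ that kills $\varphi$ kills all $\varphi\circ\gamma$, $\gamma\in\Gamma$, and hence $\Phi$.
\end{proof}

\subsection{Conjugates of components}

An \emph{algebraic expansion} of $f$ is either its Taylor expansion in an algebraic chart, or its Fourier expansion at $\infty$ if all exponents are algebraic. We set $z=t$ and $z=q$, respectively. The \emph{rank} of an expansion is the dimension of the $\Qb$-span of its coefficients.

Let $\cR$ be the ring of finite sums of terms $z^\alpha(\log z)^iu(z)$ with $\alpha\in\CC$ and $u\in\CC[[z]]$. Let $\cR_0$ be the subring where $\alpha\in\Qb$ and $u\in\Qb[[z]]$. Then $\CC\otimes_{\Qb}\cR_0$ embeds into $\cR$. Its image consists of the series with algebraic exponents and finite rank. The expansions of $\eta^{\pm2k}$ and of the elements of $\cA_0$ lie in $\cR_0$, since they are algebraic over $\Qb((z))$. Moreover, $\partial_j$ preserves $\cR_0$.

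\begin{lemma}\label{la:conjugate}
Let $f$ be the first entry of a solution of~\eqref{eq:system}, fix an algebraic expansion of $f$, and let $\sigma\in\Aut$. Applying $\sigma$ to the coefficients gives the expansion of a component $f^\sigma$, which is the first entry of a solution of the system with matrix $M^\sigma$. The connection $\cV(\rho_{f^\sigma})$ is the conjugate of $\cV(\rho_f)$ by $\sigma$. In particular, $\dim\rho_{f^\sigma}=\dim\rho_f$.
\end{lemma}
\begin{proof}
In the Fourier case, discard from the solution $Y$ all terms with transcendental exponent. This leaves a formal solution with first entry $f$. The expansions of $E_2,E_4,E_6$, or of $P,Q,R$, are fixed by $\sigma$. So $Y^\sigma$ formally solves the conjugate system. That system has at most a simple pole at $z=0$. Hence $Y^\sigma$ converges and continues to a solution on $\HS$. Finally, $\sigma$ fixes $\cR_0$ and commutes with $\partial_j$, so the claim on connections follows from Lemma~\ref{la:cyclic}.
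\end{proof}

\begin{lemma}\label{la:separate}
Let $c_1,\dots,c_m\in\CC$ be linearly independent over $\Qb$, and let $S\subset\CC$ be finite. There are $\sigma_1,\dots,\sigma_m\in\Aut$ such that $\det(\sigma_i(c_l))\ne0$ and $|\sigma_i(x)-x|<1$ for all $x\in S$.
\end{lemma}
\begin{proof}
Put $B=\Qb[S,c_1,\dots,c_m]$. The $\Qb$-algebra homomorphisms $B\to\CC$ are the points of an irreducible complex variety with coordinate ring $\CC\otimes B$. The non-injective ones lie in countably many proper subvarieties. So the injective ones, which extend to automorphisms of $\CC$, are dense in the Euclidean topology. The inequalities define a non-empty open set. The linearly independent regular functions $c_1,\dots,c_m$ stay independent on any dense subset of it.
\end{proof}

\subsection{The criterion for finite rank}

\begin{theorem}\label{thm:finite}
Let $f$ be a component.
\begin{enumerate}
\item If all composition factors of $\rho_f$ are algebraic, then the Fourier exponents of $f$ are algebraic, and every algebraic expansion of $f$ has finite rank.
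\item If one algebraic expansion of $f$ has finite rank, then all composition factors of $\rho_f$ are algebraic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\varphi=f/\eta^{2k}$. The connection $\cA[\partial_j]\varphi$ has a filtration with successive quotients $\CC\otimes\mathcal N_i$, where $\mathcal N_i$ is regular and defined over $\cA_0$. Split this filtration as a filtration of $\cA$-modules. In each $\mathcal N_i$ choose a basis over the fraction field $\mathcal F_0$ of $\cA_0$. We obtain vectors $y_i$ of functions such that $\varphi$ is a $\CC\otimes\mathcal F_0$-linear combination of their entries.

Expand at the cusp or in an algebraic chart. The $y_i$ then have entries in $\cR$, and
\[
 \frac{dy_i}{dz}=B_{ii}\,y_i+\sum_{l<i}B_{il}\,y_l .
\]
Here $B_{ii}$ has entries in $\Qb((z^{1/h}))$, and $B_{il}$ has entries in $\CC\otimes\Qb((z^{1/h}))$. The system with matrix $B_{ii}$ is regular. Therefore it has a fundamental matrix $Z_i$ that is invertible over $\cR_0$.

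By induction on $i$, the derivative of $Z_i^{-1}y_i$ has entries in $\CC\otimes\cR_0$. Every element of $\cR_0$ has an antiderivative in $\cR_0$, and the constants of $\cR$ are $\CC$. Hence $y_i$ has entries in $\CC\otimes\cR_0$. It follows that $f\in\CC\otimes\cR_0$.

(2) Let $c_1,\dots,c_m$ be a basis of the span of the coefficients, and write
\begin{equation}\label{eq:decomposition}
 f=c_1f_1+\dots+c_mf_m,\qquad f_i\in\cR_0.
\end{equation}
By Lemma~\ref{la:separate}, each $f_i$ is a linear combination of conjugates $f^\sigma$. Thus it is a component by Lemma~\ref{la:conjugate}. With $\varphi_i=f_i/\eta^{2k}\in\cR_0$, we have
\[
 \cV(\rho_{f_i})\cong\cA[\partial_j]\varphi_i=\CC\otimes\cA_0[\partial_j]\varphi_i .
\]
The endomorphisms of a simple connection over $\cA_0$ form a finite-dimensional division algebra over $\Qb$, which must be $\Qb$. Such a connection therefore remains simple over $\cA$. We conclude that the composition factors of every $\rho_{f_i}$ are algebraic. The claim follows from $V_\Gamma(f)\subseteq\sum_iV_\Gamma(f_i)$.
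\end{proof}

The Fourier expansion of $f$ does not depend on $\Gamma$. So neither does the condition that all composition factors of $\rho_f$ be algebraic. Taking $\Gamma=\SL$, we see that it also holds for all $f|_k\gamma$ once it holds for $f$.

\begin{corollary}\label{cor:vra}
If $f$ is a component of a modular form of vra type, then all composition factors of $\rho_f$ are algebraic.
\end{corollary}
\begin{proof}
After shrinking $\Gamma$, each composition factor is some $\sym^n$. This is the type of the constant function $1$, viewed as a component of weight $-n$. It is algebraic by Theorem~\ref{thm:finite}\,(2).
\end{proof}

The decomposition~\eqref{eq:decomposition} respects the finer invariants of $f$. As in~\cite{MR}, the depth of a type is its socle length minus one.

\begin{proposition}\label{prop:basis}
Suppose that all composition factors of $\rho_f$ are algebraic. Then $f$ is a linear combination of components $f_i$ whose Fourier coefficients lie in a number field, with the following properties. Each composition factor of $\rho_{f_i}$ occurs in $\rho_f$. The depth of $\rho_{f_i}$ is at most that of $\rho_f$. If $f$ has moderate growth at all cusps, then so does $f_i$.
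\end{proposition}
\begin{proof}
Take the $f_i$ from~\eqref{eq:decomposition}. Their coefficients are algebraic and lie in a finitely generated field, hence in a number field. The three properties are preserved by linear combinations, so it suffices to check them for the $f^\sigma$. The first two follow from Lemma~\ref{la:conjugate}, as conjugation fixes the isomorphism class of a connection that is defined over $\Qb$.

Let $L$ be the monic operator of minimal order over $\CC(X_\Gamma)$ that kills $\varphi$. Its solution space is $\eta^{-2k}V_\Gamma(f)$. Thus $f$ has moderate growth if and only if, at each cusp of width $h'$, the exponents of $L$ have real part at least $-kh'/12$. These exponents are algebraic, because modulo $\ZZ$ they are those of the composition factors. The cusps are $\Qb$-points of $X_\Gamma$. Hence the operator $L^\sigma$, which belongs to $f^\sigma$, has the same exponents.
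\end{proof}

\section{Linear growth at cusps and in algebraic charts}\label{sec:growth}

\subsection{Wronskians of conjugates}

The modular Wronskian was used by Mason~\cite{Mason} to bound the exponents of a single form. We apply it to many conjugates at once.

\begin{proposition}\label{prop:wronskian}
Suppose that an algebraic expansion of $f$ has infinite rank. In the Fourier case, the inequality of Theorem~\ref{thm:sharp}\,(2) holds. In the Taylor case, $r_g(f;N)\gg N$.
\end{proposition}
\begin{proof}
Order the coefficients by the real part of their exponent. Retain those that do not lie in the $\Qb$-span of their predecessors. Call them $c_1,c_2,\dots$, and let $n_1\le n_2\le\cdots$ be the real parts of their exponents. The rank up to $N$ is the number of $i$ with $n_i\le N$. Put $\delta=\dim\rho_f$, and let $m\ge1$. No implied constant below depends on $m$.

Apply Lemma~\ref{la:separate} to $c_1,\dots,c_m$, with $S$ the set of coefficients of a modular system for $f$. We find linear combinations $u_1,\dots,u_m$ of $f^{\sigma_1},\dots,f^{\sigma_m}$ such that, for $l\le m$, the coefficient of $u_i$ at the position of $c_l$ is $1$ if $l=i$ and $0$ otherwise. Every coefficient of $f$ before $c_i$ is a $\Qb$-combination of $c_1,\dots,c_{i-1}$. Hence all exponents of $u_i$ have real part at least $n_i$.

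Extend $u_1,\dots,u_m$ to a basis of $\sum_iV_\Gamma(f^{\sigma_i})$. By Lemma~\ref{la:conjugate}, its length $d_m$ is at most $m\delta$. Its Wronskian $W\neq0$ is a modular form for a character of $\Gamma$, of weight
\[
 w=d_m(k+d_m-1)\le m^2\delta^2+O(m).
\]
Let $\beta_x\in\CC$ be the leading $q$-exponent of $W$ at the cusp $x$, and let $h_x$ be the width of $x$. The residue theorem for the differential $d\log(W/\eta^{2w})$ on $X_\Gamma$ gives
\begin{equation}\label{eq:valence}
 \sum_{\tau\in\Gamma\backslash\HS}\frac{\operatorname{ord}_\tau W}{e_\tau}+\sum_xh_x\beta_x=\frac{\mu w}{12},
\end{equation}
where $e_\tau\le3$ is the order of the stabilizer modulo $\pm1$. The coefficients of the $M^{\sigma_i}$ are bounded. So Lemma~\ref{la:system} shows that $\Re\beta_x\ge-O(m)$ for all $x$.

In the Fourier case, we have the better bound $\Re\beta_\infty\ge n_1+\dots+n_m-O(m)$. Then~\eqref{eq:valence} yields
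\[
 n_1+\dots+n_m\le\frac{m^2}{2C}+O(m),\qquad C=\frac{6h}{\mu\delta^2}.
\]
With $m=\lfloor CN\rfloor$ we obtain
\[
 \int_0^Nr(f;x)\,dx\;\ge\;\sum_{i=1}^m(N-n_i)-O(1)\;\ge\;\frac C2N^2-O(N).
\]

In the Taylor case, $\operatorname{ord}_{\tau_0}W\ge n_1+\dots+n_m-d_m^2/2$. Now~\eqref{eq:valence} gives $n_1+\dots+n_m=O(m^2)$. Applying this to $2m$ shows that $n_m=O(m)$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $\Gamma=\ker\chi^2$. It has $\mu=h=6$ and a single cusp. Write $\eta^4=\sum_{n\ge1}a(n)q^{n/6}$, and for $\lambda\in\CC^\times$ set
\[
 f=\exp\Big(\lambda\sum_{n\ge1}\frac{a(n)}n\,q^{n/6}\Big).
\]
The sum is an integral of the holomorphic differential on the genus one curve $X_\Gamma$. So $f$ is a holomorphic modular form of weight $0$ for a character of $\Gamma$. This character has infinite order, and hence is not vra. The coefficient of $q^{n/6}$ is a polynomial in $\lambda$ of degree $n$ with rational coefficients.

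If $\lambda$ is algebraic, then so is the character. If $\lambda$ is transcendental, then $r(f;N)=\lfloor6N\rfloor+1$, and the integral in Theorem~\ref{thm:sharp}\,(2) equals $3N^2+O(N)$.
\end{example}

\subsection{Transcendental exponents}

\begin{proposition}\label{prop:exponent}
If $f$ has a transcendental Fourier exponent $\alpha$, then $r(f;N)\gg N$.
\end{proposition}
\begin{proof}
Choose $\alpha$ minimal in its class modulo $\ZZ$. Let $u=\sum_{n\ge0}u_nq^n$ with $u_n=c(f;\alpha+n,i)$, where $i$ is maximal subject to $u\ne0$. Then $q^\alpha u$ satisfies~\eqref{eq:mlde}. By Lemma~\ref{la:laurent}, we may view $\alpha$, the $u_n$, and the coefficients of the $g_i$ as elements of $\CC((s))$, with $\alpha=s^{-e}$. Then
\[
 q^{-\alpha}\circ\rmD^i\circ q^\alpha\;\in\;\alpha^i\big(1+s\,\CC[[q,s]][\theta]\big).
\]
Multiply~\eqref{eq:mlde} by a power of $s$ such that all $g_i\alpha^i$ are integral and not all of them vanish modulo $s$. Their reductions are modular forms of distinct weights, so the sum of the reductions is a non-zero $q$-series. After division by a unit of $\CC[[q]]$, the equation for $u$ reads
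\[
 q^Iu=s\,Lu,\qquad I\ge0,\quad L\in\CC[[q,s]][\theta].
\]
Comparing coefficients gives $|u_n|_s\le|s|_s\max_{m\le n+I}|u_m|_s$. Thus $I\ge1$, and $\max_{m\le n}|u_m|_s$ increases strictly when $n$ increases by $I$. So $u_0,\dots,u_N$ have $\gg N$ distinct absolute values.
\end{proof}

\section{Linear growth in non-algebraic charts}\label{sec:charts}

Throughout this section, $f$ is a component of weight $k$ that is not a polynomial, $g$ is a chart, and $F=f|_kg$. We first treat the case where only $P(0)$ is transcendental.

\subsection{A transcendental value of $P$}

\begin{proposition}\label{prop:P}
If $Q(0)$ and $R(0)$ are algebraic and $P(0)$ is not, then $r_g(f;N)\gg N$.
\end{proposition}

The proof requires a lemma on linear differential equations. Given $u=\sum u_nx^n\in\CC((s))[[x]]$, we call $n$ a \emph{record} of $u$ if $u_n\ne0$ and $|u_n|_s\ge|u_m|_s$ for all $m<n$.

\begin{lemma}\label{la:records}
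Suppose that $Lu=0$, where $L\in\CC[[x,s]][d/dx]$ reduces modulo $s$ to a non-zero operator with polynomial coefficients. If $u$ has infinitely many records, then the gaps between them are bounded.
\end{lemma}
\begin{proof}
After multiplication by a power of $x$, we have $L=\sum_{i\ge0}x^iL_i(x\,d/dx)$ with polynomials $L_i$ over $\CC[[s]]$. There is a largest $I$ such that $L_I$ is non-zero modulo $s$, and $|L_I(n)|_s=1$ for large integers $n$. Let $n$ be a large record, and consider the relation
\[
 \sum_{i=0}^{n+I}L_i(n+I-i)\,u_{n+I-i}=0.
\]
The term $i=I$ has absolute value $|u_n|_s$, and the terms with $i>I$ are smaller. Hence $|u_m|_s\ge|u_n|_s$ for some $n<m\le n+I$. The least such $m$ is a record.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:P}]
If $k\le0$, Bol's identity says that $F^{(1-k)}=(\theta^{1-k}f)|_{2-k}\,g$, where $\theta^{1-k}f$ is a non-zero component of weight $2-k$. We may therefore assume that $k\ge1$ and $F\ne0$.

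Put $\beta=-P(0)/12$ and write $g=g_0\psm{1&0\\\beta&1}$. The chart $g_0$ is algebraic, and with $G=f|_kg_0$ we have
\[
 F(t)=(1+\beta t)^{-k}\,G\Big(\frac t{1+\beta t}\Big).
\]
By Lemma~\ref{la:system}, $G$ is the first entry of a solution of a system $Y'=B(t)Y$. Here $B=\sum_i b_iB_i$ is a finite sum, with $b_i\in\CC$ and convergent series $B_i$ over $\Qb$. Apply Lemma~\ref{la:laurent} to the field generated by $\beta$, the $b_i$, and the entries of $Y(0)$, so that $\beta=s^{-e}$. Then $G=\sum G_n(s)t^n$ solves a linear initial value problem that depends holomorphically on $s$. It is thus holomorphic on a set $0<|s|<s_0$, $|t|\le t_0$.

Set $\widetilde F(x)=F(s^ex)$ and $\widetilde G(x)=G(s^ex)$. Then
\[
 \widetilde F(x)=(1+x)^{-k}\,\widetilde G\Big(\frac x{1+x}\Big),\qquad
 \widetilde G(x)=(1-x)^{-k}\,\widetilde F\Big(\frac x{1-x}\Big).
\]
The entries of $B(s^ex/(1+x))$ lie in the differential domain $\CC[x,(1+x)^{-1}]((s))$. Hence $\widetilde F$ satisfies a non-zero linear differential equation over this ring. After multiplication by powers of $s$ and $1+x$, the equation is as in Lemma~\ref{la:records}.

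We claim that $\widetilde F$ has infinitely many records. Otherwise, for some $\nu\in\ZZ$, the series $s^\nu\widetilde F$ is integral and reduces modulo $s$ to a non-zero polynomial $\Pi$. Then $s^\nu\widetilde G$ is integral and reduces to $(1-x)^{-k}\Pi(x/(1-x))$. Since $k\ge1$, this function has a pole at $x=1$.

On the other hand, its $n$-th coefficient is the value at $s=0$ of the holomorphic function $s^{\nu+en}G_n(s)$. Cauchy's estimate on $|s|=\varepsilon$, $|t|=t_0$ bounds this value by $O_\varepsilon((\varepsilon^e/t_0)^n)$, for every $\varepsilon<s_0$. So the reduction is an entire function. This contradiction proves the claim.

By Lemma~\ref{la:records}, the records have bounded gaps. The coefficients of $F$ are $F_n=s^{-en}\widetilde F_n$, and their absolute values increase strictly along the records.
\end{proof}

\subsection{A transcendental value of $Q$ or $R$}

\begin{proposition}\label{prop:QR}
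Suppose that $Q(0)$ and $R(0)$ are not both algebraic. Then $r_g(f;N)\gg N$. Moreover, the number of consecutive vanishing Taylor coefficients of $F$ is bounded.
\end{proposition}

The rest of this section is devoted to the proof. We will reduce $F$ modulo a prime and extract a linear recurrence sequence with transcendental roots. Such roots are first found for the series
\[
 J=j\circ g=Q^3/\Delta,\qquad \Delta=(Q^3-R^2)/1728,
\]
and are then transferred to $F$ by means of the next lemma.

\begin{lemma}\label{la:J}
The series $J$ is algebraic over the field $\mathcal E=\CC(F,F',F'',\dots)$.
\end{lemma}
\begin{proof}
Freitag and Scanlon~\cite{FS} proved that the third order Schwarzian equation of the $j$-function is strongly minimal. That is, for any solution $J$ and any differential field $\mathcal E$, either $J$ is algebraic over $\mathcal E$, or $J,J',J''$ are algebraically independent over $\mathcal E$. Our $J$ is a solution, because the equation is invariant under M\"obius substitutions.

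Assume the second alternative. Then $P,Q,R$ are algebraically independent over $\mathcal E$. By~\eqref{eq:serre} and~\eqref{eq:mlde} we have $\sum_{i\le m}h_i(P,Q,R)F^{(i)}=0$, where $h_i$ is a homogeneous polynomial of weight $l-2i$ and $h_m\ne0$. Comparing weights gives $F^{(m)}=0$. Thus $V_{\SL}(f)$ consists of rational functions. The set of their poles in $\CC$ is finite and invariant under translation by $1$, hence empty. So $f$ is a polynomial, contrary to our assumption.
\end{proof}

\subsubsection*{The Hasse invariant}

For a prime $p\ge5$, let $A_p$ be the polynomial with $p$-integral coefficients such that $E_{p-1}=A_p(E_4,E_6)$. Its $q$-expansion is $1$ modulo $p$. The reduction of $A_p(a,b)$ is the Hasse invariant of the curve $y^2=x^3-ax/48+b/864$; see~\cite{Katz}. In the next lemma $P,Q,R$ are indeterminates, and $\partial$ is the derivation~\eqref{eq:ramanujan}. For the full computation of $\partial^p$ we refer to the work of Bianchini~\cite{Bianchini}.

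\begin{lemma}\label{la:hasse}
In $\FF_p[P,Q,R,\Delta^{-1}]$ we have $\partial^2A_p=0$ and $\partial^pJ=A_p^2\,\partial J$.
\end{lemma}
\begin{proof}
On elements of weight $w$, the commutator $[\partial/\partial P,\partial]$ acts as $w/12$. If $u$ has weight $w$ and does not involve $P$, it follows that
\[
 \frac{\partial}{\partial P}\,\partial^nu=\frac{n(w+n-1)}{12}\,\partial^{n-1}u .
\]
The degree of $\partial^nu$ in $P$ is at most $n$. So $\partial^nu$ does not involve $P$ if $n<p$ and $w+n-1=p$. This applies to $u=A_p$, $n=2$, and to $u=\partial J=-Q^2R/\Delta$, $n=p-1$. Both identities are therefore homogeneous identities in $Q$, $R$, and $\Delta^{-1}$, and can be checked on $q$-expansions. There they follow from $A_p\equiv1$ and $\theta^p\equiv\theta$.
\end{proof}

\begin{lemma}\label{la:prime}
Let $\cS\subset\CC$ be a finitely generated ring that contains $Q(0)$ and $R(0)$. For infinitely many primes $p$ there is a homomorphism from $\cS$ to a complete discrete valuation ring $\fo$ with the following properties. The ring $\fo$ has characteristic $0$ and contains a primitive $p$-th root of unity $\zeta$. Its residue field $\kappa$ is algebraically closed of characteristic $p$. The image of $A_p(Q(0),R(0))$ in $\kappa$ is transcendental over $\FF_p$.
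\end{lemma}
\begin{proof}
Let $x\in\{Q(0),R(0)\}$ be transcendental. By the Nullstellensatz, there is a homomorphism from $\cS$ to the algebraic closure of $\QQ(x)$ that fixes $x$. Expand in a root $s$ of $1/x$. By Eisenstein's theorem, the generators of $\cS$ become Laurent series over a number field that are $\fp$-integral for almost all primes $\fp$. Replacing $s$ by a further root, we have
\[
 Q(0)\mapsto s^{-2e}(a+O(s)),\qquad R(0)\mapsto s^{-3e}(b+O(s)),
\]
with $e\ge1$ and $(a,b)\ne(0,0)$.

We claim that $A_p(a,b)$ is a $\fp$-adic unit for infinitely many $\fp$, where $\fp\mid p$. If $a^3=b^2$, then $A_p(a,b)=(b/a)^{(p-1)/2}$ and the claim is clear. Otherwise it says that an elliptic curve over a number field has infinitely many ordinary primes. This is well known: if a large prime $\fp$ of degree one splits completely in the $3$-division field, then the trace of Frobenius is $2$ modulo $3$. It is thus non-zero, and it is less than $p$ in absolute value.

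For almost all such $\fp$, the image of $A_p(Q(0),R(0))$ modulo $\fp$ is a Laurent series with a pole, and so it is transcendental. Equip the $\fp$-integral Laurent series with the Gauss valuation, and let $\fo$ be a suitable extension of the resulting discrete valuation ring.
\end{proof}

\subsubsection*{Spectral decomposition of Taylor series}

Let $\fo$ be as in Lemma~\ref{la:prime}, with uniformizer $\pi$. Let $\cH$ be the ring of series $\sum u_nt^n/n!$ with $u_n\in\fo$. It is a $\pi$-adically complete domain, on which $\partial=d/dt$ acts by shifting the sequence $(u_n)$. For $\lambda\in\kappa$ with lift $\tilde\lambda\in\fo$, set
\[
 \cH_\lambda=\big\{u\in\cH\,:\,(\partial-\tilde\lambda)^nu\to0\ \text{$\pi$-adically}\big\}.
\]
This $\fo[\partial]$-module does not depend on the lift. The Leibniz rule shows that $\cH_\lambda\cH_{\lambda'}\subseteq\cH_{\lambda+\lambda'}$.

\begin{lemma}\label{la:spectral}
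The sum of the $\cH_\lambda$ is direct. It contains every finitely generated $\fo$-subalgebra $\cT\subset\cH$ that is stable under $\partial$.
\end{lemma}
\begin{proof}
Let $\Xi\in\fo[X]$ be monic. The completion of $\fo[X]$ at $(\pi,\Xi)$ acts, with $X$ acting as $\partial$, on the module of all $u$ such that $\Xi(\partial)^nu\to0$. This completion is the product of the rings $\fo[[X-\tilde\lambda]]$ over the distinct roots $\lambda$ of $\Xi$ modulo $\pi$. Its idempotents decompose the module into the direct sum of the corresponding $\cH_\lambda$. It remains to find $\Xi$ such that $\Xi(\partial)^nu\to0$ for all $u\in\cT$.

Choose generators $v_i$ of $\cT$ with $v_i(0)=0$. Let $\mathfrak a\subset\cT$ be the ideal generated by $\pi$ and the $v_i^p$. We have $\partial(v_i^p)\in p\cT$. It follows that $v_i^p\in p\cH$, and hence $\mathfrak a\subseteq\pi\cH$. As $\zeta\in\fo$, we have $\pi^2\mid p$, so that $\partial(v_i^p)\in\mathfrak a^2$. Therefore $\partial(uv)\equiv(\partial u)v$ modulo $\mathfrak a^{n+1}$, for $u\in\cT$ and every monomial $v$ of degree $n$ in the generators of $\mathfrak a$.

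The space $\cT/\mathfrak a$ has finite dimension over $\kappa$. If $\Xi$ lifts the characteristic polynomial of $\partial$ on it, then $\Xi(\partial)\mathfrak a^n\subseteq\mathfrak a^{n+1}$ for all $n\ge0$.
\end{proof}

The \emph{spectrum} of $u=\sum u_\lambda\in\bigoplus\cH_\lambda$ is the finite set of $\lambda$ with $u_\lambda\ne0$. The reduction of $u$ modulo $\pi$ is killed by a monic polynomial in $\partial$ whose roots lie in the spectrum.

\begin{proof}[Proof of Proposition~\ref{prop:QR}]
By Lemma~\ref{la:J}, we have $\Psi(J)=0$ for a non-zero polynomial $\Psi$ with coefficients in $\CC[F,F',\dots]$. Let $Y$ be a solution of a modular system, written in the chart $g$, with first entry $F$. Choose a finitely generated ring $\cS\subset\CC$ that contains
\begin{itemize}
\item $1/6$ and the values at $0$ of $P$, $Q$, $R$, $\Delta^{-1}$, and the $Y_i$;
\item the coefficients of $M$ and the constants that occur in $\Psi$;
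\item the inverse of one non-zero Taylor coefficient of $J'$, and likewise for the leading coefficient of $\Psi$.
\end{itemize}
The ring $\cS[P,Q,R,\Delta^{-1},Y_1,\dots,Y_\ell]$ is stable under $\partial$. So all derivatives at $0$ of its elements lie in $\cS$.

Apply Lemma~\ref{la:prime} with $p$ large, in particular with $p>\deg\Psi$. We keep the same notation for the images of our series in $\cH$. Then $\Psi\ne0$, and $J'$ is non-zero modulo $\pi$. By Lemma~\ref{la:spectral}, both $J$ and $F$ lie in $\bigoplus\cH_\lambda$.

\medskip\noindent\emph{Step 1: The spectrum of $J$ is not contained in $\overline{\FF}_p$.}
We work modulo $\pi$, where $t^p=0$. By Lemma~\ref{la:hasse} we have $A_p(Q,R)=\alpha+\beta t$ with $\alpha,\beta\in\kappa$, and $\alpha$ is transcendental. Moreover $\partial^pJ=v\,\partial J$ for the unit $v=(\alpha+\beta t)^2$. In particular, $\partial^pJ\ne0$.

The derivation $\partial^p$ commutes with $v\partial$, so $\partial^{p^2}J=(v\partial)^pJ$. Hochschild's formula~\cite[Theorem~25.5]{Matsumura} states that
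\[
 (v\partial)^p=v^p\partial^p+\big((v\partial)^{p-1}v\big)\,\partial .
\]
Here $v^p=\alpha^{2p}$, and $(v\partial)^{p-1}v=p!\,\beta^{p-1}(\alpha+\beta t)^{p+1}=0$. We conclude that
\[
 (\partial^{p-1}-\alpha^2)^p\,\partial^pJ=0 .
\]
All roots of $X^{p-1}-\alpha^2$ are transcendental. Since $\partial^pJ\ne0$, no non-zero polynomial in $\overline{\FF}_p[\partial]$ kills $J$. This proves the claim.

\medskip\noindent\emph{Step 2: The spectrum of $F$ is not contained in $\overline{\FF}_p$.}
Suppose that it is. By Step~1, there is an $\FF_p$-linear map $\Lambda\colon\kappa\to\FF_p$ that vanishes on $\overline{\FF}_p$ but not on the spectrum of $J$. Multiplication by $\zeta^{\Lambda(\lambda)}$ on $\cH_\lambda$ defines an automorphism of order $p$ of the domain $\bigoplus\cH_\lambda$. It fixes $\fo$ and all derivatives of $F$, and hence the coefficients of $\Psi$. It does not fix $J$. So $\Psi$ has $p$ distinct roots, which contradicts $p>\deg\Psi$.

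\medskip\noindent\emph{Step 3: A linear recurrence sequence.}
Write $F=F_{\mathrm{alg}}+F_{\mathrm{tr}}$ according to whether $\lambda\in\overline{\FF}_p$ or not. By Step~2, $F_{\mathrm{tr}}=\pi^\nu G$ with $G\in\cH\setminus\pi\cH$. Modulo $\pi$, the series $G$ is killed by a polynomial in $\partial$ all of whose roots are transcendental.

Let $\Theta=(X^{p^a}-X)^b\in\ZZ[X]$. For suitable $a$ and large $b$, we have $\Theta(\partial)F_{\mathrm{alg}}\in\pi^{\nu+1}\cH$. On the other hand, $\Theta(\partial)G\notin\pi\cH$, since the roots of $\Theta$ modulo $p$ are algebraic. Let $z_n\in\kappa$ be the reduction of the $n$-th derivative at $0$ of $\pi^{-\nu}\Theta(\partial)F$. Then $(z_n)$ is a non-zero linear recurrence sequence, and the roots of its minimal polynomial $\Omega$ are transcendental.

Choose a non-archimedean absolute value on $\kappa$ such that the largest absolute value $\varrho$ of a root of $\Omega$ exceeds $1$. Let $\lambda$ be a root that attains it. The sequence $z_n$ is a linear combination of sequences $\binom ni\xi^n$ with $\Omega(\xi)=0$, so $|z_n|\ll\varrho^n$. Applying $\Omega/(X-\lambda)$ to the shift operator turns $z_n$ into a non-zero multiple of $\lambda^n$. Therefore
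\begin{equation}\label{eq:window}
 \max_{n\le m<n+\deg\Omega}|z_m|\asymp\varrho^n .
\end{equation}
Consequently $z_0,\dots,z_N$ have $\gg N$ distinct absolute values, and they span a space of dimension $\gg N$ over $\FF_p$.

We return to the complex series $F$. A linear relation over $\QQ$ among the derivatives at $0$ of $\Theta(\partial)F$ can be scaled to have coprime integer coefficients. It then gives a non-trivial relation over $\FF_p$ among the $z_n$. The $n$-th of these derivatives is a $\ZZ$-linear combination of $F^{(n)}(0),\dots,F^{(n+\deg\Theta)}(0)$. So the first $N$ Taylor coefficients of $F$ span a space of dimension $\gg N$ over $\QQ$, and by Section~\ref{ssec:systems} also over $\Qb$. Finally, \eqref{eq:window} shows that fewer than $\deg\Theta+\deg\Omega$ consecutive coefficients can vanish.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
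Both $r(f;N)$ and $r_g(f;N)$ are $O(N)$.

If $f$ has a transcendental Fourier exponent, then $r(f;N)\gg N$ by Proposition~\ref{prop:exponent}, and $\rho_f$ has a non-algebraic composition factor by Theorem~\ref{thm:finite}\,(1). If $g$ is not algebraic, then $r_g(f;N)\gg N$ by Propositions~\ref{prop:P} and~\ref{prop:QR}.

In the remaining cases the expansion is algebraic. Theorem~\ref{thm:finite} decides whether its rank is finite. If it is not, Proposition~\ref{prop:wronskian} gives linear growth. In the Fourier case we use here that $N\,r(f;N)\ge\int_0^Nr(f;x)\,dx$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~(1) follows from Theorem~\ref{thm:finite}, the comment after it, and Corollary~\ref{cor:vra}. For part~(2), take the chart at $\tau_0$ with $c=0$ and $2\pi i\,d^2=1/\lambda$. Then $f|_kg=d^{-k}f(\tau_0+\lambda t)$, and $g$ is not algebraic by Lemma~\ref{la:charts}.

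For part~(3), replace $g$ by $g\psm{u&0\\0&1/u}$ with $u\in\CC^\times$. This does not change which Taylor coefficients vanish, and it multiplies $Q(0)$ and $R(0)$ by $u^4$ and $u^6$. For suitable $u$, Proposition~\ref{prop:QR} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The space $\rmM_k^{[\sfd]}(\Gamma)$ consists of the holomorphic functions of moderate growth that are killed by all products of $\sfd+1$ operators $\gamma-1$, $\gamma\in\Gamma$. Equivalently, it consists of the components $f$ of moderate growth for which $\rho_f$ has trivial composition factors and depth at most $\sfd$. It has finite dimension by Theorem~II and Proposition~3.5 of~\cite{MR}.

Proposition~\ref{prop:basis} now provides a basis $f_1,\dots,f_m$ with coefficients in a number field. The coefficients of $\sum c_if_i$ span the same $\Qb$~vector space as $c_1,\dots,c_m$. This proves part~(1). Part~(2) is Proposition~\ref{prop:wronskian} together with Example~\ref{ex:sharp}.
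\end{proof}

\end{document}
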